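\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\Ab}{\mathcal{A}b}
\newcommand{\opp}{^{\mathit{o}}}
\newcommand{\Mod}[1]{\mathrm{Mod}({#1})}
\newcommand{\Prod}[1]{\mathrm{Prod}({#1})}
\newcommand{\Htp}[1]{\mathbf{K}({#1})}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[A finite proof of dual Brown representability]
{A finite proof of dual Brown representability for homotopy categories of
complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\A$ be an additive category with products which has kernels or images.
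A theorem of Modoi says that Brown representability holds for the dual of the
homotopy category of complexes over $\A$ precisely when $\A$ has a product
generator. We give a short, self-contained proof. The representing complex is
obtained by forming two cones, and representability is checked on complexes
with zero differential, from three of which every complex is built. Neither
homotopy limits nor general representability theorems are used.
\end{abstract}

\keywords{Brown representability, Triangulated category, Homotopy category of
complexes, Product generator}
\subjclass[2020]{18G80, 18G35, 16D90}

\maketitle

\section*{Introduction}

Brown representability is the usual source of adjoint functors between
triangulated categories. For a triangulated category $\K$ with products, one
says that $\K\opp$ \emph{satisfies Brown representability} when each
homological functor $F:\K\to\Ab$ preserving products is isomorphic to
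$\K(R,-)$ for some $R\in\K$.

For the homotopy category $\Htp\A$ of complexes over an additive category $\A$
with products, this property is governed by the existence of a \emph{product
generator}, that is, an object $G$ such that all objects of $\A$ are retracts
of powers of $G$. Modoi and \v S\v tov\'\i\v cek showed that a product
generator is necessary \cite[Theorem 2]{MS}. Modoi then showed that it is
sufficient, if idempotents split in $\A$ and $\A$ has kernels or images
\cite[Theorem 10]{MD}. His proof writes every complex as the homotopy limit of
a tower of bounded complexes. It then produces a solution object for $F$, using
a lemma of Neeman \cite{NR}, the Milnor exact sequence and a product indexed by
a set of towers, and it concludes by Heller's representability theorem
\cite{H}. The later paper \cite{MC}, which recovers the case of modules over a
pure--semisimple ring, rests on the same criterion. For module categories
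Breaz \cite{Br} reduced the question to such rings, under a set-theoretic
hypothesis. We know of no other proof of the general statement.

The purpose of this note is to prove the whole equivalence by elementary
means. The point is that sufficiency requires no limiting process. Under the
hypotheses above $\A$ has cokernels, and this has two consequences for the
subcategory $\CZ\subseteq\Htp\A$ of complexes with zero differential. First,
Brown's construction stops after two cones, at an object which represents $F$
on $\CZ$. Second, a change of coordinates in a mapping cone shows that every
complex is built from three objects of $\CZ$. The five lemma finishes the
proof. Along the way we obtain a criterion which does not mention products: if
$\A$ has cokernels, a homological functor on $\Htp\A$ is representable exactly
when its restriction to $\CZ$ is finitely presented.

The ideas behind these steps have a history. Lemma \ref{element} is the first
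step of Brown's construction \cite{Bro}. Both consequences of having cokernels
reflect Auslander's observation that finitely presented functors then have
projective dimension at most two \cite{A}. Proposition \ref{cones} adapts the
known realization of functors of projective dimension at most two, see
\cite[Remark 11.12]{B} and the introduction of \cite{CKN}. Lemma \ref{three}
is an explicit instance of the principle that global dimension $n$ gives
generation in $n+1$ steps, see \cite{C} and \cite{KK}. There are general
representability theorems for categories generated in finitely many steps,
see \cite[Section 4]{R}, \cite{NR} and \cite[Section 2]{MB}, and they could be
combined with Lemma \ref{three}. But they proceed by induction, exhibit the
functor only as a summand of a representable one, and then split an idempotent,
all of which Proposition \ref{cones} avoids. The proof of necessity is that of
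\cite{MS}, written out in full and freed from the axiom of global choice.
None of these results is assumed below. We use only the basic properties of
triangles \cite[Chapter 1]{N} and the standard triangulation of $\Htp\A$ by
mapping cones.

Section \ref{sec:cones} gives the construction with two cones in an arbitrary
triangulated category. In Section \ref{sec:zero} we build all complexes from
those with zero differential and deduce the criterion just mentioned. Modoi's
theorem is proved in Section \ref{sec:main}.

\section{Representing a functor on a subcategory with cokernels}
\label{sec:cones}

The objects of a category form a class, the morphisms between two objects form
a set, and functors are additive. For a functor $F$ with values in $\Ab$, a
morphism $f:X\to Y$ and an element $x\in F(X)$, we write $f\cdot x$ for
$F(f)(x)$. We say that a morphism $g$ \emph{kills} $f$ if $gf=0$.

Let $\C$ be an additive category. A functor $F:\C\to\Ab$ is \emph{finitely
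presented} if there is an exact sequence $\C(Z_1,-)\to\C(Z_0,-)\to F\to0$. By
the Yoneda lemma, this amounts to a morphism $u:Z_0\to Z_1$ and an element
$z\in F(Z_0)$ such that, for all $Z\in\C$:
\begin{itemize}
\item[(P1)] every element of $F(Z)$ equals $h\cdot z$ for some $h:Z_0\to Z$;
\item[(P2)] $h\cdot z=0$ if and only if $h$ factors through $u$.
\end{itemize}
If $\C$ has products and $G\in\C$, then $\Prod G$ stands for the class of
retracts of powers of $G$. Thus $G$ is a product generator when $\C=\Prod G$.

\begin{lem}\label{element}
Let $\C$ be an additive category with products, let $G\in\C$, and let
$F:\C\to\Ab$ preserve products.
\begin{itemize}
\item[{\rm a)}] There are a power $P$ of $G$ and $x\in F(P)$ such that, for
all $D\in\Prod G$, every element of $F(D)$ equals $h\cdot x$ for some
$h:P\to D$.
\item[{\rm b)}] If $G$ is a product generator, then $F$ is finitely presented.
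\item[{\rm c)}] Every $f:A\to B$ has a \emph{weak $G$-cokernel}: a morphism
$c$ from $B$ to a power of $G$ which kills $f$, and through which every
$g:B\to D$ with $gf=0$ and $D\in\Prod G$ factors.
\end{itemize}
\end{lem}

\begin{proof}
a) Take $P=G^{F(G)}$, and let $x\in F(P)\cong F(G)^{F(G)}$ have $y$-th
coordinate $y$ for each $y\in F(G)$. The projections of $P$ give the assertion
for $D=G$, and it passes to products and retracts.

The kernel of a natural transformation between product preserving functors
preserves products. For b), apply a) to $F$ and then to the kernel of the
resulting epimorphism $\C(P,-)\to F$. For c), apply a) to the kernel of
$\C(f,-):\C(B,-)\to\C(A,-)$.
\end{proof}

In the next statement, cokernels and epimorphisms in $\CZ$ are meant in the
category $\CZ$ itself. They need not be cokernels or epimorphisms in $\K$.

\begin{prop}\label{cones}
Let $\K$ be a triangulated category, and let $\CZ$ be a full additive
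subcategory which has cokernels and is closed under $[1]$ and $[-1]$. Let
$F:\K\to\Ab$ be a homological functor whose restriction to $\CZ$ is finitely
presented. Then there are $R\in\K$ and $r\in F(R)$ such that
\[\theta_Z:\K(R,Z)\to F(Z),\qquad f\mapsto f\cdot r,\]
is bijective for all $Z\in\CZ$.
\end{prop}

\begin{proof}
Choose $u:Z_0\to Z_1$ in $\CZ$ and $z\in F(Z_0)$ satisfying (P1) and (P2) for
all $Z\in\CZ$. Complete $u$ to a triangle and rotate it, to get
\[Z_0[-1]\xrightarrow{\ v\ }Z_1[-1]\xrightarrow{\ b\ }Q
\xrightarrow{\ a\ }Z_0\xrightarrow{\ u\ }Z_1.\]
As $u\cdot z=0$, we have $z=a\cdot q$ for some $q\in F(Q)$. Let
$c:Z_1[-1]\to W$ be the cokernel of $v$ in $\CZ$. As $cv=0$, we have $c=wb$ for
some $w:Q\to W$. By (P1) there is $t:Z_0\to W$ with
$w\cdot q=t\cdot z=ta\cdot q$. Since $ab=0$, we may replace $w$ by $w-ta$, and
so arrange that
\[wb=c\qquad\text{and}\qquad w\cdot q=0.\]
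Now form a second triangle
\[W[-1]\xrightarrow{\ \delta\ }R\xrightarrow{\ e\ }Q\xrightarrow{\ w\ }W\]
and choose $r\in F(R)$ with $e\cdot r=q$. Then $ae\cdot r=z$, so $\theta_Z$ is
surjective for all $Z\in\CZ$ by (P1).

For injectivity, we first show that every $f:R\to Z$ with $Z\in\CZ$ factors
through $ae$. The morphism $f\delta$ lies in $\CZ$. It kills $w[-1]$, hence
also $c[-1]=w[-1]\,b[-1]$, which is an epimorphism in $\CZ$. Therefore
$f\delta=0$, and $f=ge$ for some $g:Q\to Z$. Next, $gb$ lies in $\CZ$ and kills
$v$, so $gb=kc=kwb$ for some $k:W\to Z$. Thus $g-kw$ kills $b$, and $g-kw=ha$
for some $h:Z_0\to Z$. Since $we=0$, we get $f=hae$.

If moreover $f\cdot r=0$, then $h\cdot z=0$. By (P2) the morphism $h$ factors
through $u$, and $ua=0$ gives $f=0$.
\end{proof}

\section{Complexes with zero differential}\label{sec:zero}

From now on $\A$ is an additive category, and $\CZ$ is the full subcategory of
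$\Htp\A$ formed by the complexes with zero differential. A null-homotopic map
between two such complexes is zero, so $\CZ$ is just the category $\A^\Z$ of
graded objects. It is closed under $[1]$ and $[-1]$, and if $\A$ has cokernels
then so does $\CZ$, degree by degree. Given a complex $X$, we denote by
$X^\flat\in\CZ$ the complex with the same terms and zero differential.

\begin{lem}\label{three}
If $\A$ has cokernels, then for every complex $X$ there are $C\in\CZ$, a
complex $M$, and triangles in $\Htp\A$
\[X^\flat\to C\to M\to X^\flat[1]\qquad\text{and}\qquad X\to C\to M\to X[1].\]
\end{lem}

\begin{proof}
Let $p^n:X^n\to C^n$ be the cokernel of $d^{n-1}$, and write $d^n=i^np^n$ with
$i^n:C^n\to X^{n+1}$. Since $p^{n+1}i^np^n=p^{n+1}d^n=0$ and $p^n$ is an
epimorphism, we have $p^{n+1}i^n=0$. Give $C=(C^n)_{n\in\Z}$ the zero
differential. Then $p$ is a chain map $X\to C$, and also a chain map
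$X^\flat\to C$. The two mapping cones have the same terms $X^{n+1}\oplus C^n$.
Let $\partial$ and $\partial_\flat$ be their differentials, and define
automorphisms $\varphi^n$ of these terms, as follows:
\[\partial^n=\begin{pmatrix}-d^{n+1}&0\\ p^{n+1}&0\end{pmatrix},\qquad
\partial_\flat^n=\begin{pmatrix}0&0\\ p^{n+1}&0\end{pmatrix},\qquad
\varphi^n=\begin{pmatrix}1&i^n\\ 0&1\end{pmatrix}.\]
The relations $d^{n+1}=i^{n+1}p^{n+1}$ and $p^{n+1}i^n=0$ give
$\varphi^{n+1}\partial^n=\partial_\flat^n=\partial_\flat^n\varphi^n$. So the
two cones are isomorphic complexes, and we take $M$ to be either of them.
\end{proof}

Together with Proposition \ref{cones}, this yields the announced criterion.

\begin{thm}\label{criterion}
Let $\A$ be an additive category with cokernels. A homological functor
$F:\Htp\A\to\Ab$ is representable if and only if its restriction to $\CZ$ is
finitely presented.
\end{thm}

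\begin{proof}
If the restriction is finitely presented, Proposition \ref{cones} provides a
natural transformation $\theta:\Htp\A(R,-)\to F$ which is bijective on $\CZ$.
Let $X$ be any complex. The five lemma, applied to the first triangle of
Lemma \ref{three}, shows that $\theta$ is bijective on all shifts of $M$.
Applied to the second triangle, it shows that $\theta$ is bijective on $X$.

Conversely, let $F=\Htp\A(X,-)$, and keep the notation of the preceding proof.
The chain maps from $X$ to $Z\in\CZ$ are the composites $hp$ with $h:C\to Z$ in
$\CZ$. Such a map is null-homotopic exactly when $h$ factors through
$i:C\to X^\flat[1]$. These are (P1) and (P2) for $z=p$ and $u=i$.
\end{proof}

\section{Product generators and Brown representability}\label{sec:main}

To apply Theorem \ref{criterion} we need cokernels. For module categories
there is nothing to check, and in general they come from the following lemma.
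By the \emph{image} of a morphism we mean the smallest subobject through which
it factors.

\begin{lem}\label{coker}
Let $\A$ be an additive category with products and a product generator $G$. If
$\A$ has kernels or images, then it has cokernels.
\end{lem}

\begin{proof}
Either hypothesis implies the following property:
\begin{itemize}
\item[$(*)$] if $g$ kills $f$, then $f$ factors through a monomorphism $m$
which is killed by $g$.
\end{itemize}
With kernels, take $m=\ker g$. With images, let $\binom{m}{m'}$ be the image of
$\binom{f}{0}=\binom{1}{0}f=\binom{1}{g}f$. It factors through the
monomorphisms $\binom{1}{0}$ and $\binom{1}{g}$, so $m'=0$ and $m'=gm$. Hence
$m$ is as required.

Now let $f$ be any morphism, let $c$ be a weak $G$-cokernel of $f$, and let
$c'$ be a weak $G$-cokernel of $c$. By $(*)$ we have $c=me$, where $m$ is a
monomorphism and $c'm=0$. Since $m$ is a monomorphism, $e$ kills $f$. Every
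morphism killing $f$ factors through $c$, hence through $e$. So $e$ is a
cokernel of $f$, provided that it is an epimorphism.

To see that it is, note that a morphism killing $c$ factors through $c'$, and
therefore kills $m$. Write $e=sc$. Then $ms-1$ kills $c$, so $msm=m$, and
$sm=1$. If $ge=0$, then $gs$ kills $c$, and so $g=gsm=0$.
\end{proof}

The next lemma serves only for the necessity of a product generator. It is
essentially contained in \cite[Section 1]{MS}.

\begin{lem}\label{cogen}
Let $\K$ be a triangulated category with products such that $\K\opp$ satisfies
Brown representability. Then there is a set $\CS$ of objects such that every
nonzero object of $\K$ has a nonzero morphism to some member of $\CS$.
\end{lem}

\begin{proof}
Suppose not. For each ordinal $\alpha$, the objects of set-theoretic rank less
than $\alpha$ form a set, so some nonzero object has only zero morphisms to
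them. Let $\CY_\alpha$ be the nonempty set of all such nonzero objects of least
possible rank, and put
\[F(X)=\prod_\alpha\ \prod_{Y\in\CY_\alpha}\K(Y,X).\]
The factors with $\alpha$ greater than the rank of $X$ vanish and are omitted.
On any set of objects, $F$ thus agrees with a set-indexed product of
representable functors. So $F$ is homological and preserves products, whence
$F\cong\K(R,-)$ for some $R$. Take $Y\in\CY_\alpha$, with $\alpha$ greater than
the rank of $R$. As $\K(Y,-)$ is a retract of $F$, the Yoneda lemma makes $Y$ a
retract of $R$. This contradicts $Y\neq0$ and $\K(Y,R)=0$.
\end{proof}

\begin{thm}[{\cite[Theorem 10]{MD}}]\label{main}
Let $\A$ be an additive category with products which has kernels, images or
cokernels. Brown representability holds for $\Htp\A\opp$ if and only if $\A$
has a product generator. This applies, in particular, to the category
$\Mod\Lambda$ of modules over any ring $\Lambda$.
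\end{thm}

\begin{proof}
Suppose that $G$ is a product generator, and let $F:\Htp\A\to\Ab$ be
homological and product preserving. Products in $\Htp\A$ are formed degreewise,
so $\CZ$ is closed under them and $F|_\CZ$ preserves products. For $Z\in\CZ$,
all the terms $Z^n$ are retracts of one sufficiently large power of $G$. Hence
the object of $\CZ$ having $G$ in every degree is a product generator of $\CZ$,
and $F|_\CZ$ is finitely presented by Lemma \ref{element} b). Since $\A$ has
cokernels by Lemma \ref{coker}, Theorem \ref{criterion} shows that $F$ is
representable.

For the converse we follow \cite[Section 2]{MS}; the homotopy argument is
attributed there to Murfet \cite[Proposition 2.27]{Mu}. Take $\CS$ as in
Lemma \ref{cogen}, and let $G$ be the product of all terms of all complexes in
$\CS$. Given $A\in\A$, define a complex
\[Y=(\cdots\to0\to A=Y^0\xrightarrow{\ d^0\ }Y^1\xrightarrow{\ d^1\ }Y^2
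\to\cdots)\]
by taking for $d^n$ a weak $G$-cokernel of $d^{n-1}$, for all $n\geq0$. We
claim that every chain map $f:Y\to S$ with $S\in\CS$ is null-homotopic. We need
$s^n:Y^n\to S^{n-1}$ satisfying $f^n=d_S^{n-1}s^n+s^{n+1}d^n$. With $s^n=0$ for
$n\leq0$, this holds in negative degrees. If $n\geq0$ and it holds in degree
$n-1$, then
\[(f^n-d_S^{n-1}s^n)d^{n-1}=d_S^{n-1}(f^{n-1}-s^nd^{n-1})
=d_S^{n-1}d_S^{n-2}s^{n-1}=0.\]
As $S^n\in\Prod G$, the morphism $f^n-d_S^{n-1}s^n$ factors through $d^n$,
which defines $s^{n+1}$ and proves the claim. By the choice of $\CS$, the
complex $Y$ is contractible. So $d^0$ is a split monomorphism from $A$ to a
power of $G$, and $G$ is a product generator.
\end{proof}

\begin{rem}
Idempotents are assumed to split in \cite{MD}, so that retracts are the same as
direct factors. We did not need this assumption. Kernels and images entered
only through $(*)$, which is the hypothesis of \cite[Lemma 9 a)]{MD}, so
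Theorem \ref{main} holds under that hypothesis as well. Other conventions for
images are also covered: factorizations into an epimorphism followed by a
monomorphism give $(*)$ at once, and defining the image as the kernel of the
cokernel presupposes cokernels.
\end{rem}

\begin{rem}
The proof tells us the terms of the representing complex. If $u:Z_0\to Z_1$
presents $F|_\CZ$ and both triangles in Proposition \ref{cones} are given by
mapping cones, then
\[R^n=Z_0^n\oplus Z_1^{n-1}\oplus\operatorname{coker}(u^{n-2}).\]
\end{rem}

\begin{rem}
Since $\Htp\A\opp\cong\Htp{\A\opp}$, Theorem \ref{main} has a dual, as does its
counterpart in \cite{MD}. Let $\A$ be an additive category with coproducts
which has cokernels, coimages or kernels. Then every cohomological functor on
$\Htp\A$ taking coproducts to products is representable if and only if there is
$G\in\A$ such that all objects of $\A$ are retracts of coproducts of copies
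of $G$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{A} M. Auslander, Coherent functors, in {\em Proc. Conf. Categorical
Algebra (La Jolla, 1965)}, Springer, 1966, 189--231.

\bibitem{B} A. Beligiannis, Relative homological algebra and purity in
triangulated categories, J. Algebra {\bf227} (2000), 268--361.

\bibitem{Br} S. Breaz, $\Sigma$-pure injectivity and Brown representability,
Proc. Amer. Math. Soc. {\bf143} (2015), 2789--2794.

\bibitem{Bro} E. H. Brown, Cohomology theories, Ann. of Math. {\bf75} (1962),
467--484.

\bibitem{C} J. D. Christensen, Ideals in triangulated categories: phantoms,
ghosts and skeleta, Adv. Math. {\bf136} (1998), 284--339.

\bibitem{CKN} J. D. Christensen, B. Keller, A. Neeman, Failure of Brown
representability in derived categories, Topology {\bf40} (2001), 1339--1361.

\bibitem{H} A. Heller, On the representability of homotopy functors,
J. London Math. Soc. {\bf23} (1981), 551--562.

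\bibitem{KK} H. Krause, D. Kussin, Rouquier's theorem on representation
dimension, arXiv:math/0505055.

\bibitem{MD} G. C. Modoi, The dual of Brown representability for homotopy
categories of complexes, arXiv:1207.2113.

\bibitem{MC} G. C. Modoi, Constructing cogenerators in triangulated categories
and Brown representability, arXiv:1402.7211.

\bibitem{MB} G. C. Modoi, Brown--Adams representability for triangulated
categories with locally coherent cohomology, arXiv:2405.06475.

\bibitem{MS} G. C. Modoi, J. \v S\v tov\'\i\v cek, Brown representability often
fails for homotopy categories of complexes, J. K-Theory {\bf9} (2012),
151--160.

\bibitem{Mu} D. Murfet, {\em The mock homotopy category of projectives and
Grothendieck duality}, PhD thesis, Australian National University, 2007.

\bibitem{N} A. Neeman, {\em Triangulated Categories}, Annals of Mathematics
Studies {\bf148}, Princeton University Press, 2001.

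\bibitem{NR} A. Neeman, Brown representability follows from Rosick\'y's
theorem, J. Topology {\bf2} (2009), 262--276.

\bibitem{R} R. Rouquier, Dimensions of triangulated categories, J. K-Theory
{\bf1} (2008), 193--256.

\end{thebibliography}

\end{document}
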